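\documentclass[11pt]{elsarticle}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{times}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mD}{\mathbb{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\dup}{\partial^{++}}
\newcommand{\ddown}{\partial^{--}}

\begin{document}

\begin{frontmatter}
\title{A short proof that fully graphic regions are P-stable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that every integer sequence of length $n$ with even sum and with entries between $c_2$ and $c_1$ is graphic. Erdős, Miklós and Soukup proved that the sequences arising in this way form a P-stable family. The earlier proofs first make the two perturbed vertices twins, and then analyze a partition of the graph into five classes, due to Jerrum, McKay and Sinclair. We replace both steps by one extremal choice, that of a minimal dominating set. The resulting proof is elementary and self-contained, and it lowers the bound on the perturbation ratio from $3n^9$ to $n^8$. The same choice gives a short proof of the extension to regions with a prescribed degree sum, due to Erdős, Lippner, Nevo and Soukup, with $n^{12}$ in place of $3n^{13}$.
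\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec:intro}

The aim of this note is to simplify the proof of the theorem of Erdős, Miklós and Soukup \cite{EMS} that fully graphic very simple regions of degree sequences are P-stable.

First we fix the terminology. All graphs are simple and have vertex set $V=\{1,\dots,n\}$, and $\Gamma_G(v)$ is the neighborhood of $v$ in $G$. For an integer vector $D=(d_1,\dots,d_n)$, let $\G(D)$ be the set of its \textbf{realizations}, that is, of the graphs in which each vertex $v$ has degree $d_v$. We call $D$ \textbf{graphic} if $\G(D)\neq\emptyset$. For integers $n>c_1\ge c_2\ge 0$ and an even integer $\Sigma$, put
\begin{align*}
\mD(n,c_1,c_2)&=\{D\in\mathbb Z^n:\ c_2\le d_v\le c_1\text{ for all }v,\ \textstyle\sum_v d_v\text{ is even}\},\\
\mD(n,\Sigma,c_1,c_2)&=\{D\in\mD(n,c_1,c_2):\ \textstyle\sum_v d_v=\Sigma\}.
\end{align*}
(We do not sort the entries, since sorting only relabels the vertices.) A union of sets of the first kind is a \textbf{very simple region}, and a union of sets of the second kind is a \textbf{simple region}. A region is \textbf{fully graphic} if all its members are graphic.

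Let $e_v$ be the $v$th unit vector. The \textbf{perturbation ratios} of a graphic sequence $D$ are
\[
\dup(D)=\sum_{p<q}\frac{|\G(D+e_p+e_q)|}{|\G(D)|},\qquad
\ddown(D)=\sum_{p<q}\frac{|\G(D-e_p-e_q)|}{|\G(D)|}.
\]
A family of sequences is \textbf{P-stable} if $\dup$ is bounded on its graphic members by a polynomial in $n$. The notion goes back to Jerrum and Sinclair \cite{JS}. In \cite{EMS} it is defined, equivalently, through $\ddown$; our theorems bound both ratios. By \cite[Theorem 8.3]{unified}, as $D$ ranges over the graphic members of a P-stable family, the switch Markov chain on $\G(D)$ is \textbf{rapidly mixing}: its mixing time is bounded by a polynomial in $n$. (The recent preprint \cite{OAI} reports rapid mixing for all graphic sequences. This does not give P-stability, which fails for that family.)

The following results are the closest to our subject.
\begin{enumerate}[{\rm (P1)}]
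\item (Jerrum, McKay, Sinclair \cite{JMS}) The union of the sets $\mD(n,c_1,c_2)$ with $(c_1-c_2+1)^2\le 4c_2(n-c_1-1)$ is P-stable.
\item (Erdős, Miklós, Soukup \cite[Theorems 4.2 and 4.4]{EMS}) The larger region
\[
\mD_{\max}=\bigcup\{\mD(n,c_1,c_2):\ \mD(n,c_1,c_2)\text{ is fully graphic}\}
\]
is P-stable, with the polynomial $3n^9$.
\item (Erdős, Lippner, Nevo, Soukup \cite[Theorem 1.3]{ELNS}) Every fully graphic simple region is P-stable, with the polynomial $3n^{13}$.
\end{enumerate}
Bipartite and directed analogues are proved in \cite{ELNS2}, and regions which are not fully graphic are studied in \cite{EM}.

In Section \ref{sec:very} we prove (P2) in the following form (Theorem \ref{tm:main}).

\begin{theorem*}
Both perturbation ratios of a sequence of length $n$ in $\mD_{\max}$ are at most $n^8$. Hence $\mD_{\max}$ is P-stable, and the switch Markov chain mixes rapidly on it.
\end{theorem*}

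We keep the general plan of \cite{JMS}: a realization of $D+e_p+e_q$ can be turned into a realization of $D$ by a few changes, unless it contains a clique that the hypothesis forbids. What is new is the way to this clique. In \cite{EMS} one first modifies the graph so that $p$ and $q$ have the same neighborhood. Then, following \cite{JMS}, one divides the vertices into five classes, determines the adjacencies among them by excluding alternating trails of several shapes, and estimates the contribution of each class to a degree sum. The simplest earlier proof we know of is in \cite[Section 2.2]{ELNS}. It avoids the estimates by deleting the edges outside the clique, an idea that we also use, but it still needs the reduction to equal neighborhoods and the five-class structure.

We need neither. We take a \emph{minimal} set $K$ such that every vertex $v$ has at most $d_v-c_2$ neighbors outside $K$. By minimality, every vertex of $K$ has a neighbor for which this bound is attained. (This is the familiar private neighbor property of minimal total dominating sets \cite{CDH}.) That one fact lets us treat all non-edges of $K$ alike, for arbitrary $p$ and $q$. Since there is no preliminary reduction to undo, the final count is immediate, and it saves a factor of $3n$. The only result we quote is the implication from P-stability to rapid mixing stated above.

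Section \ref{sec:simple} is not needed for (P2). There we use the same set $K$ to prove (P3) (Theorem \ref{tm:simple}).

\begin{theorem*}
Both perturbation ratios of a sequence of length $n$ in a fully graphic simple region are at most $n^{12}$.
\end{theorem*}

\section{Fully graphic very simple regions are P-stable}\label{sec:very}

This section contains the complete proof of the main theorem.

\begin{theorem}\label{tm:main}
If $\mD(n,c_1,c_2)$ is fully graphic, then $\dup(D)\le n^8$ and $\ddown(D)\le n^8$ for every $D\in\mD(n,c_1,c_2)$.
\end{theorem}

A \emph{walk of length $\ell$} is a sequence $v_0,\dots,v_\ell$ of vertices in which consecutive terms are distinct, but not necessarily adjacent. To \emph{flip} a graph along the walk is to toggle each pair $v_{i-1}v_i$ between edge and non-edge; the order of the toggles does not matter. A graph $G\in\G(D+e_p+e_q)$, where $p=q$ is allowed, is \emph{$\ell$-repairable} if flipping it along some walk of length at most $\ell$ between $p$ and $q$ gives a realization of $D$.

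The resulting realization and the walk determine $G$. There are at most $n^{\ell+1}$ walks of length at most $\ell$, as we see by padding each walk with copies of its last vertex. So, for graphic $D$,
\begin{equation}\label{eq:count}
\dup(D)\le n^{\ell+1}\quad\text{if every graph in }\textstyle\bigcup_{p<q}\G(D+e_p+e_q)\text{ is $\ell$-repairable.}
\end{equation}

Now fix a sequence $D$ and an integer $c$ with $0\le c\le\min_v d_v$.

\begin{definition}\label{df:dom}
A set $K\subseteq V$ is \textbf{dominating} in a graph $H$ if
\[
|\Gamma_H(v)\setminus K|\le d_v-c\qquad\text{for every }v\in V.
\]
The vertices for which equality holds are \textbf{tight}.
\end{definition}

The set $V$ is dominating, so inclusion-minimal dominating sets exist. The condition can also be written as
\begin{equation}\label{eq:dom}
|\Gamma_H(v)\cap K|\ge c+(\deg_H(v)-d_v),\qquad\text{with equality exactly when $v$ is tight.}
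\end{equation}
Suppose that $\deg_H(u)>d_u$, and that $y$ is a tight vertex with $\deg_H(y)<d_y$. By \eqref{eq:dom}, $u$ has at least two more neighbors in $K$ than $y$ has. Hence some $x\in K\setminus\{y\}$ is adjacent to $u$ but not to $y$. Replacing the edge $xu$ by $xy$ moves one unit of degree from $u$ to $y$. We call this a \emph{transfer from $u$ to $y$ through $x$}; it is the hinge flip of Jerrum and Sinclair \cite{JS}.

\begin{lemma}\label{lm:key}
If $G\in\G(D+e_p+e_q)$ is not $7$-repairable, then every minimal dominating set $K$ of $G$ is a clique containing neither $p$ nor $q$.
\end{lemma}

\begin{proof}
Every $z\in K$ has a tight neighbor, since otherwise $K\setminus\{z\}$ would be dominating. We assume that the conclusion fails, and repair $G$.

\smallskip\noindent\textbf{Case 1.} \emph{One of $p,q$, say $p$, lies in $K$.}

Delete the edge joining $p$ to a tight neighbor $y$. Then $K$ is still dominating, $y$ is still tight, and the degree sequence is $D+e_q-e_y$. Either $y=q$ and we are done, or a transfer from $q$ to $y$ completes a repair along a walk $p,y,x,q$.

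\smallskip\noindent\textbf{Case 2.} \emph{$p,q\notin K$, and two distinct vertices $z,z'\in K$ are not adjacent.}

Let $y$ and $y'$ be tight neighbors of $z$ and $z'$, respectively; note that $y,y'\notin\{z,z'\}$. Replace the edges $yz$ and $z'y'$ by the edge $zz'$. In the new graph $H$ the set $K$ is still dominating, $y$ and $y'$ are still tight, and the degree sequence is
\[
D+e_p+e_q-e_y-e_{y'}.
\]
If $\{y,y'\}$ meets $\{p,q\}$, then two terms cancel, and we finish as in Case 1 with at most one transfer.

Otherwise choose in $H$ a transfer from $p$ to $y$ through $x$, and a transfer from $q$ to $y'$ through $x'$. If $p=q$ or $y=y'$, then \eqref{eq:dom} leaves at least two choices for $x'$, and we take $x'\ne x$. The two transfers then remove different edges. If they also add different edges, then performing both completes a repair along
\[
p,\ x,\ y,\ z,\ z',\ y',\ x',\ q.
\]
If they add the same edge, then $x=y'$ and $x'=y$. In that case $px$ and $x'q$ are edges of $G$ and $xx'$ is not, so the walk $p,x,x',q$ repairs $G$.
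\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:main}]
Suppose that some $G\in\G(D+e_p+e_q)$ is not $7$-repairable. Lemma \ref{lm:key} with $c=c_2$ gives a dominating clique $K$ avoiding $p$ and $q$; let $k=|K|$. Delete all edges of $G$ disjoint from $K$, and write the degree sequence of the remaining graph as $T+e_p+e_q$. Thus
\[
t_v=d_v\ \text{ for } v\in K,\qquad t_v=d_v-|\Gamma_G(v)\setminus K|\ \text{ for } v\notin K,
\]
and so $c\le t_v\le d_v$ for every $v$. Counting the edges between $K$ and $V\setminus K$ from both sides, we get
\begin{equation}\label{eq:cut}
\sum_{v\in K}t_v-k(k-1)=\sum_{v\notin K}t_v+2.
\end{equation}
In particular $T$ has even sum, so $T\in\mD(n,c_1,c_2)$. But $T$ is not graphic: in a realization, at least $\sum_{v\in K}t_v-k(k-1)$ and at most $\sum_{v\notin K}t_v$ edges would leave $K$. This contradicts the hypothesis, so $\dup(D)\le n^8$ by \eqref{eq:count}.

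Finally, let $\bar D=(n-1-d_v)_{v\in V}$. Taking complements of graphs shows that $\ddown(D)=\dup(\bar D)$, and that the region $\mD(n,n-1-c_2,n-1-c_1)$, which contains $\bar D$, is fully graphic. Hence $\ddown(D)\le n^8$ as well.
\end{proof}

The same argument gives the criterion for a single sequence from which (P2) is deduced in \cite{EMS}. We state it for $\dup$, the ratio that is estimated by $3n^9$ in the proof of \cite[Theorem 4.4]{EMS}.

\begin{corollary}\label{cor:single}
Let $D$ be graphic with $d_1\ge\dots\ge d_n$. If $\sum_{i=1}^k d_i\le k(k-1)+(n-k)d_n+1$ for all $1\le k\le n$, then $\dup(D)\le n^8$.
\end{corollary}

\begin{proof}
Take $c=d_n$. A graph in $\G(D+e_p+e_q)$ that is not $7$-repairable would give \eqref{eq:cut} as above. This forces $k\ge1$ and $\sum_{i=1}^kd_i\ge k(k-1)+(n-k)d_n+2$. So there is no such graph, and \eqref{eq:count} applies.
\end{proof}

\section{Fully graphic simple regions are P-stable}\label{sec:simple}

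In this section the degree sum is prescribed as well.

\begin{theorem}\label{tm:simple}
If $\mD(n,\Sigma,c_1,c_2)$ is fully graphic, then $\dup(D)\le n^{12}$ and $\ddown(D)\le n^{12}$ for every $D\in\mD(n,\Sigma,c_1,c_2)$.
\end{theorem}

The non-graphic sequence $T$ found above may have the wrong sum, so we need to know which sums are excluded. Fix a member $D$ of the fully graphic region $\mD(n,\Sigma,c_1,c_2)$, and put
\[
m=\Sigma/2,\qquad f(k)=\binom k2+(n-k)c_2,\qquad g(k)=kc_1-\binom k2 .
\]

\begin{lemma}\label{lm:interval}
No integer $0\le k\le n$ satisfies $f(k)<m<g(k)$.
\end{lemma}

\begin{proof}
Take a member of the region for which the sum $s$ of the first $k$ entries is largest. Either these entries all equal $c_1$, or the other entries all equal $c_2$. So $s=kc_1$ or $s=2m-(n-k)c_2$. As the sequence is graphic, $s\le m+\binom k2$. This gives $g(k)\le m$ in the first case, and $m\le f(k)$ in the second.
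\end{proof}

The overlap of two consecutive excluded intervals is measured by the concave function
\[
h(k)=g(k)-f(k+1)=kc_1-k^2-(n-k-1)c_2 .
\]

\begin{lemma}\label{lm:nine}
If $G\in\G(D+e_p+e_q)$ is not $9$-repairable, then $f(k)<m$ and $h(k)>0$ for some integer $0\le k<n$.
\end{lemma}

\begin{proof}
Take $K$, $k$ and $T$ as in the proof of Theorem \ref{tm:main}; below, ``tight'' always refers to $G$. We have $k<n$ because $p\notin K$, and \eqref{eq:cut} gives $2m\ge\sum_v t_v\ge 2f(k)+2$. If $t_w\ge k-1$ for some $w\notin K$, then \eqref{eq:cut} also gives
\[
kc_1-k(k-1)\ge (k-1)+(n-k-1)c_2+2,
\]
that is, $h(k)\ge1$. So assume that $t_w\le k-2$ for all $w\notin K$. We reach a contradiction by repairing $G$.

Each vertex of $K$ has $k-1>t_p\ge c_2$ neighbors in $K$, so by \eqref{eq:dom} all tight vertices lie outside $K$. Since $D$ is graphic and $T$ is not, some edge $uu'$ of $G$ is disjoint from $K$. Delete it. If $u$ is tight or belongs to $\{p,q\}$, put $y=u$. Otherwise $u$ has $t_u\le k-2$ neighbors in $K$. In that case choose a non-neighbor $z\in K$ of $u$ and a tight neighbor $y$ of $z$, and replace $zy$ by $zu$. Treat $u'$ in the same way to obtain $y'$, taking $z'\ne z$ if both are needed.

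We have now flipped along a walk of length at most $5$ from $y$ to $y'$. The degree sequence is $D+e_p+e_q-e_y-e_{y'}$, where $p,q,y,y'\notin K$. Among the pairs disjoint from $K$, only $uu'$ has changed. Hence a vertex $v$ of degree greater than $d_v$ has at least $c_2+1$ neighbors in $K$. A vertex $w$ of degree less than $d_w$ is tight, because a non-tight vertex occurs at most once in the list $y,y'$, and only if it belongs to $\{p,q\}$. It has lost at most one neighbor outside $K$, so it has at most $c_2$ neighbors in $K$. As $w\notin K$, this difference is enough for a transfer from $v$ to $w$ through a vertex of $K$.

Such a transfer changes no pair disjoint from $K$, so the argument can be repeated. After at most two transfers we have repaired $G$ along a walk of length at most $9$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:simple}]
The sequence $\bar D$ lies in the fully graphic region with parameters $\bar m=\binom n2-m$, $\bar c_1=n-1-c_2$ and $\bar c_2=n-1-c_1$. So, as before, it is enough to bound $\dup$. The functions of this complementary region satisfy
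\begin{equation}\label{eq:dual}
\bar f(n-j)=\binom n2-g(j),\qquad \bar g(n-j)=\binom n2-f(j),\qquad \bar h(n-j)=h(j-1).
\end{equation}

Suppose that $p<q$ and that $G\in\G(D+e_p+e_q)$ is not $11$-repairable. Then $pq$ is not an edge. Delete an edge $pa$ and an edge $qb$, and take the complement. This gives a realization of $\bar D+e_a+e_b$. It is not $9$-repairable, since a repairing walk from $a$ to $b$, extended by $p$ and $q$, would repair $G$. Apply Lemma \ref{lm:nine} to both graphs. Using \eqref{eq:dual}, we obtain $0\le k<n$ and $0<\ell\le n$ with
\[
f(k)<m<g(\ell),\qquad h(k)>0,\qquad h(\ell-1)>0 .
\]

\noindent\textbf{Case 1.} $\ell\le k$. The inequality $h(k)>0$ forces $k<c_1$, and $g$ increases on $[0,c_1]$. Hence $f(k)<m<g(k)$.

\smallskip\noindent\textbf{Case 2.} $k<\ell$. By concavity, $h$ is positive on $[k,\ell-1]$. Let $j$ be the largest integer in $[k,\ell]$ with $f(j)<m$. Either $j=\ell$, or $m\le f(j+1)<g(j)$. Hence $f(j)<m<g(j)$.

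\smallskip
Both cases contradict Lemma \ref{lm:interval}. So $\dup(D)\le n^{12}$ by \eqref{eq:count}.
\end{proof}

\end{document}
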